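\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Cl{{\rm Cl}}
\def\lcm{{\rm lcm}}
\def\Spec{{\rm Spec}\,}
\def\bangle#1{{\langle #1 \rangle}}

\title[Counting Fano varieties with a torus action]{Counting Fano varieties of Picard number one \\ with a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $d \ge 3$, we show that there are
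$\iota^{2^d-d-2+o(1)}$ families of $\QQ$-factorial log terminal
Fano varieties of Picard number one and Gorenstein index $\iota$
with a torus action of complexity one.
The proof yields a classification algorithm whose running time
has the same, hence optimal, exponent.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the classification of singular
Fano varieties. We work over an algebraically closed field $\KK$
of characteristic zero. A \emph{Fano variety} is a normal
projective variety $X$ with $-\mathcal{K}_X$ ample, and its
\emph{Gorenstein index} is the order of $\mathcal{K}_X$ modulo
Cartier divisors. By Birkar's theorem~\cite{Bir}, the log terminal
Fano varieties of given dimension $d$ and Gorenstein index $\iota$
are bounded, so one can hope to list them. For surfaces,
this was done by Hidaka/Watanabe~\cite{HiWa} for $\iota=1$,
by Alexeev/Nikulin~\cite{AlNi} and Nakayama~\cite{Nak} for $\iota=2$
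and by Fujita/Yasutake~\cite{FuYa} for $\iota=3$.

One gets much further in the presence of an effective torus action.
Its \emph{complexity} is the codimension of the general orbit.
H\"attig, Hafner, Hausen and Springer~\cite{HHHS} gave
classification algorithms for the log del Pezzo surfaces of Picard
number one with a torus action, and tabulated how the number of
families grows up to $\iota=200$.
In higher dimensions, the corresponding toric varieties are the
\emph{fake weighted projective spaces}. B\"auerle~\cite{Bae}
gave an algorithm for these and ran it for $d=3$, $\iota \le 30$ and
for $d=4$, $\iota \le 2$. In complexity one,
B\"auerle/Hausen~\cite{BaeHa} found 538 families for $d=3$ and
$\iota=1$, and Iber/Reinert/Wrobel~\cite{IRW} treated certain almost
homogeneous threefolds of higher index.
Upper bounds for the number of families in terms of a different
invariant, the Picard index, are due to
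Hausen/Herppich/S\"u\ss~\cite{HHS} and Herppich~\cite{He}.

We determine the size of the classification in all dimensions
$d \ge 3$. Let $\nu(d,\iota)$ be the number of families of non-toric,
$\QQ$-factorial, log terminal Fano varieties of dimension $d$,
Picard number one and Gorenstein index $\iota$ that admit a torus
action of complexity one. As in~\cite{BaeHa,HHHS}, a \emph{family}
consists of the varieties sharing a defining matrix; see
Construction~\ref{constr:XP}. There is no restriction on the torsion
of the divisor class group.

\begin{theorem}
\label{thm:main}
For $d \ge 3$ and $\varepsilon>0$ there are positive constants
$c(d)$ and $C(d,\varepsilon)$ such that for all $\iota \ge 1$ we have
$$
c(d) \, \iota^{2^d-d-2}
\ \le \
\nu(d,\iota)
\ \le \
C(d,\varepsilon) \, \iota^{2^d-d-2+\varepsilon}.
$$
Algorithm~\ref{alg:class} lists these families in expected time
$\iota^{2^d-d-2+o(1)}$.
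\end{theorem}

In dimensions $3,4,5,6$, the exponents are $3,10,25,56$.
They are one less than the optimal exponents for the anticanonical
volume found by Bie/Du/Yu~\cite{BDY}.
The proof also identifies the typical member of the classification.
For $d \ge 5$ and $\iota \to \infty$, almost all families consist of
a single hypersurface in a fake weighted projective space, with an
equation
$$
x_1 \cdots x_n \ + \ z^l \ + \ u_1^{l_1} \cdots u_k^{l_k} \ = \ 0;
$$
see Proposition~\ref{prop:nonspecial}.
Our second result concerns the two neighbouring complexities.
The toric varieties are negligible in the count, and polynomial
growth ends at complexity one.

\begin{theorem}
\label{thm:neighbours}
Fix $d \ge 3$.
\begin{enumerate}
\item[(i)]
Up to isomorphism, there are $\iota^{2^{d-2}+o(1)}$ fake weighted
projective spaces of dimension $d$ and Gorenstein index $\iota$.
\item[(ii)]
For some $c>0$, there are at least $\exp(c \, \iota^{2^{d-2}-1/2})$
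$\QQ$-factorial log terminal Fano varieties of dimension $d$, Picard
number one and Gorenstein index~$\iota$ that admit a torus action of
complexity two and have pairwise different singularities.
\end{enumerate}
\end{theorem}

Note that different families may deform into each other.
We do not count connected components of moduli, and we do not
determine the factor $\iota^{o(1)}$.

It is known that the Gorenstein index leads to equations in unit
fractions~\cite{Bae,BaeHa,HHHS,Ni}. The growth of the number of
solutions of such equations is not known; see~\cite{BrEl,ElPl} for
upper bounds. Moreover, a solution does not determine the family:
the exponents of the defining equations and the torsion of the
divisor class group remain to be chosen. We bound all three choices
together. As in~\cite{BrEl}, we reveal the unit fractions one by one,
the largest first. After $k$ steps, the remainder has an unreduced
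numerator~$\Delta_k$. We show that the product of the $\Delta_k$ pays
at once for the choice of the solution and for the choice of the class
group. On the other hand, large $\Delta_k$ force the later denominators
to be small, which leaves fewer choices for the exponents.

Section~\ref{sec:basics} recalls the description of our varieties by
integral matrices. In Section~\ref{sec:constr}, we construct the
examples giving the lower bounds.
Section~\ref{sec:units} relates unit fractions to divisor class
groups, and Section~\ref{sec:count} derives the upper bounds.
The algorithm is given in Section~\ref{sec:alg}.

\tableofcontents

\section{Basics on torus actions of complexity one}
\label{sec:basics}

Throughout, $d \ge 3$ is fixed, and $C$ stands for positive integers
depending only on~$d$. We write $A \ll B$ if $A \le CB$ holds, and
$A \asymp B$ if $A \ll B \ll A$. We write $A \lesssim B$ if
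$A \le C(d,\varepsilon)\iota^\varepsilon B$ holds for every
$\varepsilon>0$. A positive integer $N \ll \iota^C$ is called
\emph{moderate}. The classical \emph{divisor bound} says that a
moderate integer has $\lesssim 1$ divisors.

We recall the Cox ring approach to torus actions of complexity one
from~\cite{HaHe,HaSu}, specialized to Picard number one.

\begin{construction}
\label{constr:XP}
Fix $r \ge 2$, $n_0,\ldots,n_r \ge 1$ and $m \ge 0$ with
\begin{equation}
\label{eq:dim}
m + (n_0-1) + \ldots + (n_r-1) \ = \ d-1.
\end{equation}
Let $V$ be a set of $d+r$ variables, divided into \emph{blocks}
$V_0,\ldots,V_r$ of sizes $n_0,\ldots,n_r$ and $m$ \emph{free
variables}. Each variable $v$ of a block has an \emph{exponent}
$l_v \ge 1$, where $l_v \ge 2$ if $v$ is alone in its block. Set
$$
f_i \ := \ \prod_{v \in V_i} v^{l_v},
\qquad\qquad
L_i \ := \ \max(l_v; \ v \in V_i).
$$
A \emph{defining matrix} is an integral $(d+r-1) \times (d+r)$ matrix
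$P$ whose first $r$ rows are the exponent vectors of
$f_1/f_0,\ldots,f_r/f_0$ and whose columns are primitive and generate
$\QQ^{d+r-1}$ as a cone. Let $K$ be the quotient of $\ZZ^V$ by the row
lattice of~$P$, and $\omega_v \in K$ the class of the basis vector
belonging to $v$. The $f_i$ have a common degree $\mu \in K$.
For pairwise distinct $1=\lambda_2,\ldots,\lambda_r \in \KK^*$, set
$$
\bar X := V(\lambda_i f_0+f_1+f_i; \ 2 \le i \le r) \subseteq \KK^V,
\qquad
X(P,\lambda) := (\bar X \setminus \{0\}) / \Spec \KK[K].
$$
The $X(P,\lambda)$ with fixed $P$ form a \emph{family}.
We identify two families if, after renumbering blocks and variables,
they have the same exponents and row lattice.
\end{construction}

\begin{proposition}
\label{prop:basics}
Every non-toric, $\QQ$-factorial, log terminal Fano variety of
dimension $d$ and Picard number one with a torus action of complexity
one is isomorphic to some $X(P,\lambda)$. Conversely,
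$X=X(P,\lambda)$ is a non-toric, $\QQ$-factorial, projective
$d$-fold with a torus action of complexity one, and we have the
following.
\begin{enumerate}
\item[(i)]
We have $\Cl(X)=K$, and the anticanonical class is
$\kappa := \sum_{v} \omega_v - (r-1)\mu$.
\item[(ii)]
A class is Cartier if and only if, for every point of
$\bar X \setminus \{0\}$, it lies in the subgroup generated by the
$\omega_v$ with $v$ not vanishing at that point.
\item[(iii)]
If $X$ is Fano, then it is log terminal if and only if
$\sum_i 1/L_i > r-1$.
\item[(iv)]
The exponents $l_v \ge 2$ are the orders of the non-trivial finite
generic isotropy groups of the invariant prime divisors.
\end{enumerate}
\end{proposition}

\begin{proof}
A log terminal Fano variety is rationally connected~\cite{Zh}.
In complexity one it is birational to the product of a curve and a
torus, hence rational. For rational varieties, the statements are
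collected in~\cite[Sec.~2]{BaeHa}; see~\cite[Sec.~3.3, 3.4, 4.4]{ADHL}
and, for~(iii), \cite[Thm.~3.13]{ABHW}. For~(iii), note that any
choice of one variable from each block is the set of vanishing
coordinates of a point of $\bar X \setminus \{0\}$.
\end{proof}

\begin{remark}
\label{rem:invariants}
Let $X(P,\lambda)$ be Fano. As it is not toric, the acting torus is
a maximal torus of its linear algebraic automorphism group.
Maximal tori are conjugate. Thus, the list of exponents $l_v \ge 2$
depends only on the isomorphy class of the variety.
\end{remark}

\section{Constructing Fano varieties of given Gorenstein index}
\label{sec:constr}

We prove the lower bounds of Theorems~\ref{thm:main}
and~\ref{thm:neighbours}. All examples come from variants of
Sylvester's sequence; compare~\cite{Bae,Ni} for its role in the toric
case.

\begin{construction}
\label{constr:Xf}
Given $\iota \ge 1$, set $a := \lfloor \iota/2 \rfloor+1$.
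Let $h := a\iota$ for odd $\iota$ and $h := a\iota/2$ for even
$\iota$, so that $1/\iota = 1/(2a)+1/(2h)$. Set
$$
a' := h+1,
\qquad
t_3 := 2h(h+1),
\qquad
t_{j+1} := t_j(t_j+1),
\qquad
A := 2t_d.
$$
With $b_j := t_j+1$ for $3 \le j \le d-1$ and $b_d := b_{d+1} := A$,
we have
$$
\frac{1}{\iota}
\ = \
\frac{1}{2a}+\frac{1}{2a'}+\frac{1}{b_3}+\ldots+\frac{1}{b_{d+1}}.
$$
All denominators divide $A$, the numbers $a,a'$ are coprime, and
$b_j \asymp \iota^{2^{j-1}}$ holds for $j \le d$.
Set $\mu := A/a+A/a'$ and give the variables $x,y,z,u_3,\ldots,u_{d+1}$
the weights
$$
\frac{A}{a}, \quad \frac{A}{a'}, \quad \frac{\mu}{2}, \quad
\frac{A}{b_3}, \ \ldots, \ \frac{A}{b_{d+1}}.
$$
For any weighted homogeneous $f \in \KK[u_3,\ldots,u_{d+1}]$ of
degree $\mu$ which is not a square, let $X_f$ be the hypersurface
$xy+z^2+f=0$ in the associated weighted projective space.
\end{construction}

\begin{proposition}
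\label{prop:Xf}
The variety $X_f$ is a $\QQ$-factorial, log terminal Fano $d$-fold
of Gorenstein index $\iota$ with $\Cl(X_f)=\ZZ$.
\end{proposition}

\begin{proof}
Let $\bar X$ be the affine cone. As $z^2+f$ is irreducible, $x$ is
prime in $\mathcal{O}(\bar X)$. Inverting $x$ gives a localized
polynomial ring. Hence $\mathcal{O}(\bar X)$ is factorial.
The group $\KK^*$ acts freely outside $u_d=u_{d+1}=0$, which has
codimension two in $\bar X$. Thus, $X_f$ is $\QQ$-factorial with
class group $\ZZ$ and Cox ring $\mathcal{O}(\bar X)$, and the Cartier
criterion~\ref{prop:basics}~(ii) holds;
see~\cite[Sec.~1.6, 3.3]{ADHL}. By adjunction, the anticanonical
class is $A/\iota$.

At each point of $\bar X \setminus \{0\}$, one of $x,y,u_j$ does not
vanish. So $A$ is Cartier. Conversely, let $kA/\iota$ be Cartier.
The coordinate points of $x$ and $y$ show that $\iota$ divides $ka$
and $ka'$, hence $k$. Thus, the Gorenstein index is $\iota$.

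The projection from $\bar X$ to the $u_j$ is flat, and its fibers are
smooth or have an $A_1$-singularity. By~\cite{El}, the hypersurface
$\bar X$ has rational, hence canonical, singularities. Locally, $X_f$
is the quotient of a slice of $\bar X$ by a finite group acting freely
in codimension one. Therefore $X_f$ is log terminal.
\end{proof}

\begin{example}
\label{ex:running}
For $d=3$ and $\iota=2$ we obtain hypersurfaces of degree $20$ in
$\PP(12,8,10,1,1)$. Among them are the five threefolds
$xy+z^2+u^kv^{20-k}=0$ with $k=1,3,5,7,9$, each acted on by a
two-dimensional torus.
\end{example}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Choose integers $0 \le l_j \le b_j/(da)$ for $j=3,\ldots,d$, with
$l_d$ odd. As $u_{d+1}$ has weight one, there is a unique
$l_{d+1}>0$ such that $f = u_3^{l_3} \cdots u_{d+1}^{l_{d+1}}$ has
degree $\mu$. The number of choices is
$$
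\gg \ \prod_{j=3}^d \iota^{2^{j-1}-1} \ = \ \iota^{2^d-d-2}.
$$
Since $l_d$ is odd, the exponent vectors of $z^2/f$ and $xy/f$ extend
to a basis of the lattice of relations among the weights. The matrix
with these rows has primitive columns, because any $d+1$ of the
weights are coprime. So $X_f$ arises from
Construction~\ref{constr:XP}. By Remark~\ref{rem:invariants}, each
isomorphy class occurs for $\ll 1$ choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neighbours}~(ii)]
For $I \subseteq \{2,\ldots,\lfloor \sqrt{\mu} \rfloor\}$, let $f$ be
a binary form in $u_d,u_{d+1}$ of degree $\mu$ with one root of
multiplicity $k$ for each $k \in I$ and simple roots otherwise.
There is a simple root, so $f$ is not a square. Scaling
$u_3,\ldots,u_{d-1}$ and sending $(x,y)$ to $(tx,t^{-1}y)$ defines an
effective action of a $(d-2)$-dimensional torus on $X_f$.

The singular locus of the affine cone has one component for each
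$k \in I$. Outside the images of these components, $X_f$ has quotient
singularities. At a general point of the $k$-th image, $X_f$ is
\'etale locally the product of $\KK^{d-3}$ and $xy+z^2+t^k=0$.
This is not a quotient singularity, as it is smooth in codimension two
but not rigid~\cite{Sch}. Thus, the singularities of $X_f$
determine~$I$. Now use $\mu \asymp \iota^{2^{d-1}-1}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:neighbours}~(i)]
Set $s_j := \iota s_1 \cdots s_{j-1}+1$ and
$t := \iota s_1 \cdots s_{d-2}$. The factors of $t$ are pairwise
coprime and $t \asymp \iota^{2^{d-2}}$. Choose
$\eta \in \ZZ/t\ZZ$ such that $\eta(\eta-2)$ is a unit. If $t$ has
$k$ distinct prime factors, there are at least $t/3^k$ choices, which
is $\iota^{2^{d-2}+o(1)}$. Let $\eta_j$ be the component of $-\eta-1$
in the subgroup of order~$s_j$. In $\ZZ \oplus \ZZ/t\ZZ$, consider
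$\omega_j := (4t/s_j,\eta_j)$ for $j \le d-2$ and
$$
\omega_{d-1} := (2,\eta),
\qquad
\omega_d := (1,0),
\qquad
\omega_{d+1} := (1,1).
$$
Any two of the last three generate the group. So the $\omega_j$ are
the classes of the coordinate divisors of a fake weighted projective
space; see~\cite[Sec.~2]{HHHS}. Their sum $\kappa$ satisfies
$\iota\kappa=(4t,0)$, which is a multiple of each $\omega_j$.
If $k\kappa$ is a multiple of $\omega_1$, then $\iota$ divides $ks_1$,
hence $k$. Thus, the Gorenstein index is $\iota$. The relation
$\omega_{d-1}=(2-\eta)\omega_d+\eta\omega_{d+1}$ determines $\eta$
modulo $t$. So each isomorphy class occurs at most $(d+1)!$ times.
\end{proof}

\section{Unit fractions and divisor class groups}
\label{sec:units}

We develop the tools for the upper bounds. The main statements are
Propositions~\ref{prop:fitting} and~\ref{prop:sum}.
Replacing $\iota$ with $6\iota$ does not affect the estimates we aim
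for. So, from now on, $\iota$ is divisible by six, and we consider
all log terminal Fano varieties $X=X(P,\lambda)$ on which
$(\iota/6)\kappa$ is Cartier.

Number the blocks such that $L_0 \ge \ldots \ge L_r$.
By Proposition~\ref{prop:basics}~(iii), we have $L_i=1$ for $i \ge 3$.
Hence $r \le d+1$ by~\eqref{eq:dim}, and one of three \emph{types}
occurs:
$$
\text{(A)} \ \ L_2=1,
\qquad
\text{(D)} \ \ L_1=L_2=2,
\qquad
\text{(E)} \ \ L_0 \le 5, \ L_1=3, \ L_2=2.
$$

\begin{definition}
\label{def:blocks}
The blocks $V_0,V_1$ in type (A) and $V_0$ in type (D) are called
\emph{wild}. All other blocks are \emph{tame}; their exponents are at
most five. A block is \emph{short} if it has one variable and
\emph{long} otherwise. We write $Z$ for the set of variables of the
short wild blocks.

If there is no long tame block, then we raise $r$ by one and add a
tame \emph{auxiliary block}, consisting of one variable with exponent
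one and class $\mu$. This preserves~\eqref{eq:dim} and the formula
for $\kappa$. The \emph{regular blocks} are the long tame ones and the
auxiliary one. We fix one regular block $V_*$. The
\emph{vertex variables} are the free variables, the variables of the
long blocks and the auxiliary variable.
\end{definition}

\begin{lemma}
For every vertex variable $u$, there is a positive integer $a_u$ with
$a_u\omega_u=\iota\kappa$.
\end{lemma}

\begin{proof}
If $u$ is not auxiliary, then its coordinate axis lies in $\bar X$
and Proposition~\ref{prop:basics}~(ii) applies. If $u$ is auxiliary,
then originally $r=2$, and $V_1,V_2$ are short with exponents dividing
six. There is a point of $\bar X$ where only their two variables are
non-zero. So $(\iota/6)\kappa$ is an integral combination of their
classes and $\iota\kappa \in \ZZ\mu$.
\end{proof}

\begin{definition}
\label{def:Gamma}
The \emph{shape} of $X$ consists of its type, the numbers $r,n_i,m$
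and the exponents of the tame blocks. There are $\ll 1$ shapes.
Let $\deg \colon K \to \QQ$ be the homomorphism with
$\deg\kappa=1/\iota$. The \emph{weight system} of $X$ consists of
$w := \deg\mu$ and of the \emph{unknowns} $a_u$ and $l_z$, where $u$
runs through the vertex variables and $z$ through $Z$.
Let $\Gamma$ be the abelian group with generators $\kappa,\mu,\omega_v$
and relations
$$
\kappa = \sum_{v \in V} \omega_v-(r-1)\mu,
\qquad
\mu = \sum_{v \in V_i} l_v\omega_v \quad (0 \le i \le r),
\qquad
a_u\omega_u = \iota\kappa.
$$
It depends on the shape, the weight system and the exponents of the
long wild blocks.
\end{definition}

The relation of $V_*$ shows that $w \ll 1$ and that $\Gamma$ has rank
one. Thus, $K$ is the quotient of $\Gamma$ by a finite subgroup.
This subgroup and the exponents determine the family;
compare~\cite{Co} for the toric case. To count subgroups, write
$$
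\Gamma \ \cong \ \ZZ \oplus \ZZ/m_1\ZZ \oplus \ZZ/m_2\ZZ \oplus \ldots,
\quad m_{i+1} \mid m_i,
\qquad\quad
F_j \ := \ m_jm_{j+1} \cdots .
$$
The number $F_j$ generates the $j$-th Fitting ideal of $\Gamma$.
In particular, it divides the order of every finite quotient of
$\Gamma$ by a subgroup with $j$ generators.

\begin{lemma}
\label{lem:subgroups}
If $F_1$ is moderate, then $\Gamma$ has $\lesssim F_2F_4F_6 \cdots$
finite subgroups.
\end{lemma}

\begin{proof}
Let the $p$-torsion of $\Gamma$ have type $\pi$, a partition with at
most $n \ll 1$ parts, and denote conjugate partitions by a prime.
By Birkhoff's formula~\cite{Bk,Bu}, the number of subgroups of type
$\sigma$ is
$$
\prod_{j \ge 1} p^{\sigma'_{j+1}(\pi'_j-\sigma'_j)}
\genfrac{[}{]}{0pt}{}{\pi'_j-\sigma'_{j+1}}{\sigma'_j-\sigma'_{j+1}}_p .
$$
At most $n$ of the Gaussian binomial coefficients differ from one, and
each is at most four times its leading power of $p$. The total
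exponent of $p$ is
$$
\sum_j \sigma'_j(\pi'_j-\sigma'_j)
\ \le \
\sum_j \lfloor (\pi'_j)^2/4 \rfloor
\ = \
\sum_i \lfloor i/2 \rfloor \pi_i.
$$
There are at most $(\pi_1+1)^n$ types $\sigma$. Multiplying over
$p \mid F_1$ and using the divisor bound, we obtain
$\lesssim \prod_i m_i^{\lfloor i/2 \rfloor}=F_2F_4 \cdots$ subgroups.
\end{proof}

\begin{construction}[The equations of a shape]
Set $c_v := 60$ if $v$ is free or lies in a wild block, and
$c_v := 60(1-l_v/L_i)$ if $v$ lies in a tame block $V_i$.
These are non-negative integers. The relations of $\Gamma$ give the
\emph{main relation}
\begin{equation}
\label{eq:rel}
60\kappa \ = \ \sum_{v \in V} c_v\omega_v + c\mu,
\end{equation}
where $c=0$ in the types (A), (D) and $c=60/L_0-10>0$ in type (E).
Note that $c_v=0$ on short tame blocks. Taking degrees, we arrive at
the \emph{main equation}
\begin{equation}
\label{eq:main}
\frac{60}{\iota}
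\ = \
\sum_{u \text{ vertex}} \frac{c_u}{a_u}
\ + \
\Bigl(c+\sum_{z \in Z}\frac{60}{l_z}\Bigr)\sum_{u \in V_*}\frac{l_u}{a_u}.
\end{equation}
We expand the right hand side into \emph{terms} $\gamma/a_u$ and
$\gamma/(l_za_u)$ with positive integers $\gamma \ll 1$.
Call $V_*$ \emph{active} if $c>0$ or $Z \ne \emptyset$. Every regular
block $V_i$, except an active $V_*$, gives a \emph{side equation}
$$
w \ = \ \sum_{u \in V_i} \frac{l_u}{a_u}.
$$
Each side equation contains an unknown occurring in no other equation,
namely any $a_u$ with $l_u=L_i$. The main equation involves all
variables of some block of vertex variables: $V_*$ if this is active,
and a long wild block otherwise.
\end{construction}

\begin{construction}[Revealing a weight system]
\label{constr:steps}
Given a weight system, we reveal its unknowns in steps. We say that a
variable is revealed when its unknown is. We work through the main
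equation first, and then through the side equations in a fixed order.
A term of the current equation is \emph{open} if it contains an
unrevealed unknown. Let $R$ be the sum of the open terms.
A \emph{step} consists of choosing a largest open term and doing the
following:
\begin{itemize}
\item
if it contains one unrevealed unknown, reveal this one;
\item
if it contains two, and one of them is the only unrevealed unknown of
another term, reveal just that one;
\item
otherwise reveal both; this is called a \emph{double step}.
\end{itemize}
Let $b$ be the product of the unknowns revealed in the step. The terms
that cease to be open add up to $\beta/b$, where $0<\beta \ll 1$
involves only unknowns revealed earlier. Since we chose a largest term,
we have $bR \ll 1$, with $R$ taken before the step.

The last step of an equation is called \emph{closing}, and all other
steps are \emph{proper}. We carry along a number $\Pi$, starting with
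$\Pi=\iota$. A proper step multiplies $\Pi$ by $b$. A closing step
multiplies it by $\beta$ if it reveals a single $a_u$, and by $60$
otherwise.

Let $s$ be the number of proper steps and $t \le s$ the number of those
in the main equation. Write $b_k$ for the number $b$ of the $k$-th
proper step, and $\Pi_k$, $\Delta_k$ for the values of $\Pi$, $\Pi R$
immediately after it. Set $\Pi_0 := \iota$ and $\Delta_0 := 60$.
\end{construction}

\begin{example}
For the threefolds of Example~\ref{ex:running} and $\iota=12$, the
main equation is
$$
\frac{60}{12}
\ = \
\frac{60}{2 \cdot 12}+\frac{60}{2 \cdot 18}+\frac{60}{144}+\frac{60}{144}.
$$
The first step is double and reveals $l_z=2$ and $a_x=12$. Then come
$a_y=18$ and $a_u=144$, and the closing step reveals $a_v$.
So $s=t=3$ and $(b_1,b_2,b_3)=(24,18,144)$.
\end{example}

\begin{lemma}
\label{lem:steps}
Construction~\ref{constr:steps} has the following properties.
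\begin{enumerate}
\item[(i)]
If a double step reveals $l_z$ and $a_u$, then $c_u=c=0$, and no
variable of $Z \cup V_*$ has been revealed before. In particular,
there is at most one double step.
\item[(ii)]
We have $s=d$ in type (A), and in type (D) if $Z \ne \emptyset$ and no
double step occurs. In all other cases, we have $s=d-1$.
\item[(iii)]
Let $\Gamma' \subseteq \Gamma$ be generated by $\kappa$ and the
classes of the revealed variables. While a side equation is current,
$\mu \in \Gamma'$ holds and $[\Gamma':\ZZ\kappa]$ divides $\Pi/\iota$.
\item[(iv)]
Before each step, $\Pi R$ and $\Pi\beta$ are positive integers.
\item[(v)]
For $1 \le k \le s$, we have $\Pi_k \ll \iota^{2^k}$ and
$b_k,\Delta_k \ll \iota^{2^{k-1}}$. For $1 \le k \le t$, we have
$$
b_k\Delta_{k-1} \ \ll \ \Pi_{k-1},
\qquad\quad
\Theta_k \ := \ \Pi_k\Delta_0 \cdots \Delta_{k-1} \ \ll \ \iota^{2^k}.
$$
All unknowns, all exponents and the number $F_1$ are moderate.
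\end{enumerate}
\end{lemma}

\begin{proof}
If~(i) failed, then $l_z$ or $a_u$ would be the only unrevealed
unknown of some term.

For~(ii), let $n$ be the number of regular blocks and $n'$ the number
of wild ones. By~\eqref{eq:dim}, there are $d-1+n+n'$ unknowns.
There are $n$ equations if $V_*$ is active and $n+1$ otherwise.
Hence $s$ equals $d-1+n'$, diminished by one if $V_*$ is inactive or a
double step occurs. In type (A) with $Z \ne \emptyset$, the variables
of $Z \cup V_*$ occur only in the terms $60/(l_za_u)$, so a double step
does occur. The assertion follows.

We show~(iii), first for the moment when the main equation has been
closed. Then a whole block is revealed, so $\mu \in \Gamma'$.
The closing step was not double: otherwise $V_*$ would be auxiliary
by~(i), and there would be no side equation. Suppose it revealed~$l_z$.
Adjoin to $\ZZ\kappa$ the classes of the revealed vertex variables,
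then that of the other variable of $Z$, if any, and finally
$\omega_z$. The successive indices divide the corresponding unknowns,
except for the last, which divides $60$ by~\eqref{eq:rel}. This gives
the claim.

Suppose the closing step revealed $a_v$. Set $l' := l_v$ if
$v \in V_*$ and $l' := 0$ otherwise. Modulo $\kappa$ and the classes of
the other vertex variables of the main equation, we have
\begin{equation}
\label{eq:square}
l_z\omega_z = l'\omega_v \quad (z \in Z),
\qquad\quad
(c_v+cl')\omega_v+60\sum_{z \in Z}\omega_z = 0.
\end{equation}
This square system has determinant $\pm\beta\prod_z l_z$, which again
gives the claim. In a side equation, a proper step multiplies the
index by a divisor of $a_u=b$, and the closing step multiplies it by a
divisor of $l_u=\beta$. This proves~(iii).

In the main equation, (iv) holds because $\Pi$ is the product of
$\iota$ and the revealed unknowns. In a side equation, $\beta$ is an
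integer, and $R$ is the degree of an element of $\Gamma'$,
so~(iii) applies.

Before the $k$-th proper step, we have $\Pi \ll \Pi_{k-1}$ and
$\Pi R \ge 1$. Together with $b_kR \ll 1$, this gives
$b_k \ll \Pi_{k-1}$ and $\Delta_k \le b_k\Pi R \ll \Pi_{k-1}$.
For $k \le t$, we have $R=\Delta_{k-1}/\Pi_{k-1}$. Hence
$b_k\Delta_{k-1} \ll \Pi_{k-1}$ and $\Theta_k \ll \Theta_{k-1}^2$,
where $\Theta_0=\iota$. The estimates of~(v) follow by induction.
Finally, $b \ll \Pi$ holds for closing steps as well, and
$l_u \le wa_u$ in any long block. So the relations of $\Gamma$ have
coefficients $\ll \iota^C$.
\end{proof}

\begin{definition}
Consider the moment immediately after the $k$-th proper step, and let
$\beta$ belong to the closing step of the current equation.
Set $Q_k := \Pi_k\beta$ if $k=s$ or all variables of $Z$ are revealed,
and $Q_k := 60\Pi_k$ otherwise. In the first case, $\beta$ involves
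only unknowns already revealed, so $Q_k$ is an integer. We define
$$
G_k \ := \ \gcd(\Delta_k,Q_k).
$$
After the last proper step we have $R=\beta/b$, with $b$ from the
closing step. Thus, $\Delta_sb=Q_s$ and $G_s=\Delta_s$.
\end{definition}

\begin{proposition}
\label{prop:fitting}
For $1 \le k<s$, the number $F_{s+1-k}$ divides $CG_k$, and we have
$F_{s+1} \ll 1$. In particular, $\Gamma$ has
$\lesssim G_1 \cdots G_{s-1}$ finite subgroups.
\end{proposition}

\begin{proof}
We will use the following consequence of the block relations.
\begin{itemize}
\item[$(*)$]
If a subgroup of a quotient of $\Gamma$ contains $\kappa$, $\mu$ and
all $\omega_v$, with at most one exception in each tame block, then
its index divides $60^{r+1}$.
\end{itemize}
Let $0 \le k<s$ and consider the moment after the $k$-th proper step,
or the start if $k=0$. Form a set $\Sigma$ by taking the variable
revealed in each of the remaining proper steps and in the closing step
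of the current equation. From a double step, take only the variable of
$Z$. Then $\Sigma$ has $s+1-k$ elements. The variables that are
neither revealed nor in $\Sigma$ are those of the non-auxiliary short
tame blocks, those closing the later equations, and the vertex variable
of a double step still to come. They all have $c_v=0$ and lie in
different tame blocks.

First we factor out the classes of $\Sigma$ and show that the order of
the quotient divides $C\Delta_k$. Let $U$ be the image of $\Gamma'$.
Assume that the main equation is current. In the quotient, we have
$\mu \in U$. Indeed, if a double step is still to come, then
$\mu=l_z\omega_z=0$. Otherwise some whole block consists of revealed
variables and members of $\Sigma$. If $V_*$ is active, then in both
cases $\mu$ equals $\mu' := \sum l_u\omega_u$, the sum over the
revealed $u \in V_*$. So the generators of $U$ satisfy
$$
a_u\omega_u=\iota\kappa,
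\qquad
l_z\omega_z=\mu',
\qquad
60\kappa=\sum c_v\omega_v+c\mu',
$$
where only revealed variables appear. This is a square system.
The first two sets of equations are triangular in the $\omega_v$, with
determinant $\Pi_k/\iota$. Eliminating the $\omega_v$ turns the last
equation into $\iota R\kappa=0$. Thus, the determinant is
$\pm\Delta_k$, and $|U|$ divides $\Delta_k$.

If the side equation of $V_i$ is current, then $U$ is a quotient of
$\Gamma'/\ZZ\varrho$, where $\varrho := \mu-\sum l_u\omega_u$ with the
sum over the revealed $u \in V_i$. As $\deg\varrho=R$ and
$\deg\kappa=1/\iota$, this group has order
$\iota R \, [\Gamma':\ZZ\kappa]$, which divides $\Delta_k$ by
Lemma~\ref{lem:steps}~(iii). In both cases, $(*)$ shows that
$F_{s+1-k}$ divides $C\Delta_k$. For $k=0$ we obtain $F_{s+1} \ll 1$.

Now let $k \ge 1$. We factor out $\kappa$ and the classes of all but
one member $v$ of $\Sigma$, and show that the order of the quotient
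divides $CQ_k$. If all of $Z$ is revealed, let $v$ be the variable
closing the current equation. For a side equation, the image of
$\Gamma'$ contains $\mu$ and has order dividing $\Pi_k$, so $(*)$
applies. For the main equation, the revealed vertex variables generate
a subgroup of order dividing $\prod a_u$, and~\eqref{eq:square} holds
modulo this subgroup. Hence the revealed variables and $v$ generate a
subgroup of order dividing $\Pi_k\beta$. It contains $\mu$, so $(*)$
applies again.

If not all of $Z$ is revealed, let $v \in Z$ be unrevealed. If some
other $z \in Z$ is revealed, then no double step is still to come, and
$l_z\omega_z=\mu'$ holds in the quotient. So in any case the image $U$
of $\Gamma'$ has order dividing $\Pi_k$. As $c=0$, the main relation
gives $60\omega_v \in U$. The subgroup $U+\ZZ\omega_v$ contains
$\mu=l_v\omega_v$, and $(*)$ applies.

Thus, $F_{s+1-k}$ divides $C\Delta_k$ and $CQ_k$. The last assertion
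follows from Lemma~\ref{lem:subgroups}.
\end{proof}

The \emph{pattern} of a weight system records which unknowns are
revealed in which step. For each shape, there are $\ll 1$ patterns.
We call a pattern \emph{exceptional} if it is of type (D) and has a
double step. The \emph{outcome} of a step consists of the values of
the revealed unknowns and the new value of $R$.

\begin{proposition}
\label{prop:sum}
Fix a shape and a pattern. Consider a step, and fix the outcomes of
all earlier steps.
\begin{enumerate}
\item[(i)]
If the step is closing, then it has $\lesssim 1$ outcomes.
\item[(ii)]
If it is the $k$-th proper step, then the sum of $G_k/\Delta_k$ over
its outcomes is $\lesssim 1$, unless it is a double step in type (D).
In that case, the sum is $\lesssim \iota^{2^{d-2}}$.
\end{enumerate}
Consequently, summing over all weight systems of this shape and
pattern, we have
$$
\sum \frac{G_1 \cdots G_{s-1}}{\Delta_1 \cdots \Delta_{s-1}}
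\ \lesssim \
\begin{cases}
\iota^{2^{d-2}} & \text{if the pattern is exceptional},
\\
1 & \text{otherwise}.
\end{cases}
$$
\end{proposition}

\begin{proof}
Consider the moderate integers $\Delta := \Pi R$ and $B := \Pi\beta$
before the step. The earlier outcomes determine $B$. They also
determine $\Delta$, except possibly at the start of a side equation.
In a closing step we have $b\Delta=B$, so~(i) follows from the divisor
bound. In the $k$-th proper step, we have
$$
\Delta_k \ = \ b\Delta-B.
$$
Thus, $b$ divides $\Delta_k+B$, and each value of $\Delta_k$ belongs
to $\lesssim 1$ outcomes. For a double step in type (D), we have
$k \le s=d-1$. So the assertion follows from
$G_k \le \Delta_k \ll \iota^{2^{d-2}}$.

In all other cases, we claim that $Q_k$ divides $q_1b+q_0$, where
$q_0,q_1$ are non-negative integers, not both zero, determined by the
earlier outcomes. If the step reveals one unknown, then $Q_k$ itself
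has this form. Indeed, it is a sum of fixed positive multiples of
$\Pi_k=b\Pi$ and of quotients of $\Pi_k$ by single revealed unknowns.
In a side equation no such quotients occur, so $q_0=0$ there.
Now consider a double step in type (A). If $|Z|=1$, then the number
$\beta$ of the closing step is $60$ or $60/l_z$. If $|Z|=2$, then at
least two more steps follow in the main equation, so $Q_k=60\Pi_k$.
Either way, $Q_k$ divides $60\Pi b$. The claim is proved.

It follows that $G_k$ divides
$$
\Delta(q_1b+q_0)-q_1\Delta_k \ = \ q_0\Delta+q_1B.
$$
This is a moderate integer determined by the earlier outcomes. So
$G_k$ takes $\lesssim 1$ values $G$. For each of them, the sum of
$G/\Delta_k$ over all multiples $\Delta_k \ll \iota^C$ of $G$ is
$\lesssim 1$. This proves~(ii). The last assertion follows by summing
over the steps in reverse order and using $G_s=\Delta_s$.
\end{proof}

\begin{remark}
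\label{rem:toric}
This section also applies to fake weighted projective spaces on which
$\iota\kappa$ is Cartier. There are then $d+1$ free variables, no
blocks and no $\mu$. We have $\kappa=\sum\omega_u$, the only equation
is $60/\iota=\sum 60/a_u$, and $s=t=d$.
\end{remark}

\section{Counting the families}
\label{sec:count}

We prove the upper bounds, keeping the setting of
Section~\ref{sec:units}. Fix a shape and a pattern.
The variables of the long wild blocks are revealed one at a time in
the main equation. In each such block, discard the variable revealed
last, and let $J \subseteq \{1,\ldots,t\}$ be the set of steps
revealing the others. The exponents of a long wild block satisfy
$\sum l_u/a_u=w$. So a weight system allows at most
$\prod_{j \in J} wb_j$ choices of exponents.
By Propositions~\ref{prop:fitting} and~\ref{prop:sum}, the number of
families with a given shape and non-exceptional pattern is
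\begin{equation}
\label{eq:count}
\lesssim \ \max \Bigl( \Delta_1 \cdots \Delta_{s-1}\prod_{j \in J} wb_j \Bigr),
\end{equation}
where the maximum runs over the weight systems. An exceptional pattern
costs an additional factor $\iota^{2^{d-2}}$.
Lemma~\ref{lem:steps}~(v) gives $\Delta_{j-1}b_j \ll \iota^{2^{j-1}}$
for $j \in J$ and $\Delta_{j-1} \ll \iota^{\lfloor 2^{j-2} \rfloor}$
for all $1 \le j \le s$. As $w \ll 1$, we obtain
\begin{equation}
\label{eq:crude}
\Delta_1 \cdots \Delta_{s-1}\prod_{j \in J} wb_j \ \ll \ \iota^E,
\qquad\quad
E \ := \ 2^{s-1}-1+\sum_{j \in J}\lceil 2^{j-2} \rceil.
\end{equation}

We call a family \emph{special} if it is of type (A), has $r=2$ and
has exactly one short wild block. Its only member is then a
hypersurface $x_1 \cdots x_n+z^l+u_1^{l_1} \cdots u_k^{l_k}=0$ with
$n,k,l \ge 2$, possibly with further free variables.

\begin{proposition}
\label{prop:nonspecial}
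The number of non-special families is $\lesssim \iota^3$ for $d=3$ and
$\lesssim \iota^{3 \cdot 2^{d-2}-2}$ for $d \ge 4$. These exponents are
at most $2^d-d-2$, with strict inequality for $d \ge 5$.
\end{proposition}

\begin{proof}
If there is no long wild block, then $J$ is empty and
$E=2^{s-1}-1$. As exceptional patterns have $s=d-1$, there are
$\lesssim \iota^{2^{d-1}-1}$ such families. In type (D) with a long
wild block, the pattern is not exceptional and $s=d-1$. Hence
$E \le 2^s-1=2^{d-1}-1$ again.

There remains type (A) with two long wild blocks, or with one long
wild block and $r \ge 3$. Then there are at least three long blocks, so
$d \ge 4$ by~\eqref{eq:dim}. There is a side equation with at least two
unknowns not occurring in the main equation, so $t \le s-1=d-1$.
Moreover, some proper step of the main equation is not in $J$. With two
long wild blocks, this is a step revealing a discarded variable. With
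one, it is the double step. Thus, $J$ is a proper subset of
$\{1,\ldots,d-1\}$ and
$$
E \ \le \ (2^{d-1}-1)+(2^{d-2}-1) \ = \ 3 \cdot 2^{d-2}-2.
$$
The last assertion amounts to comparing $d$ with $2^{d-2}$.
\end{proof}

For special threefolds we need one more estimate on unit fractions.

\begin{lemma}
\label{lem:three}
Let $0<R \le 1$ be rational with moderate denominator $N$. Summing over
all positive integral solutions of $R=1/a_1+1/a_2+1/a_3$ with
$a_1 \le a_2,a_3$, we have
$$
\sum \gcd(a_1,a_2) \ \lesssim \ R^{-3/2}.
$$
\end{lemma}

\begin{proof}
All solutions are moderate. Write $a_1=gu$ and $a_2=gv$ with $u,v$
coprime, so that $gu \le 3/R$. With $\gamma := \gcd(g,u+v)$, write
$g=\gamma\delta$ and $u+v=\gamma e$. Then
$1/a_1+1/a_2=e/(\delta uv)$ in lowest terms. Write $\delta uv=fp$ and
$a_3=fq$ with $p,q$ coprime. We obtain $R=(eq+p)/(fpq)$, and $eq+p$ is
coprime to $pq$. Hence $pq$ divides $N$, and $\varrho := p/q$ takes
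$\lesssim 1$ values. Our equation reads $R\delta uv=e+\varrho$. Using
$u+v=\gamma e$, we rewrite it in two ways:
$$
e(Ru\gamma\delta-1) \ = \ R\delta u^2+\varrho,
\qquad\quad
v(Ru\gamma\delta-1) \ = \ u+\gamma\varrho.
$$
Fix $u$ and $\varrho$, and multiply both identities by $N$. For fixed
$\delta$, the first leaves $\lesssim 1$ choices for $e$, and $e$
determines the solution. For fixed $\gamma$, the second does the same
for $v$. As one of $\gamma,\delta$ is at most $\sqrt{g}$, there are
$\lesssim (Ru)^{-1/2}$ solutions with given $u$. So the sum in question
is $\lesssim \sum_{u \ge 1}(Ru)^{-3/2}$.
\end{proof}

\begin{proposition}
\label{prop:special}
The number of special families is $\lesssim \iota^{2^d-d-2}$.
\end{proposition}

\begin{proof}
Let $z$ be the variable of the short wild block and $l := l_z$. There
is no side equation, so $s=t=d$. Each step deals with exactly one term,
a largest open one. Thus, the main equation becomes
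$$
\frac{1}{\iota} \ = \ \frac{1}{e_1}+\ldots+\frac{1}{e_{d+1}},
\qquad\quad
\iota<e_1 \le \ldots \le e_{d+1},
$$
where $e_j=la_u$ if the $j$-th step reveals $u \in V_*$, and $e_j=a_u$
if it reveals another vertex variable $u$. Let the first two variables
of $V_*$ be revealed in the steps $p<q$. Then $p$ is the double step,
and neither $p$ nor $q$ lies in $J$.

\smallskip
\noindent
\emph{Case 1: $q \le d-1$.}
For all $j \le d$ we have $e_j\Delta_{j-1} \ll \Pi_{j-1}$. As
$b_q=e_q/l$, we gain a factor $l$ in the $q$-th step:
$\Theta_q \ll \Theta_{q-1}^2/l$. For $q<j \le d$, this gives
$$
e_j\Delta_0 \cdots \Delta_{j-1} \ \ll \ \Theta_{j-1} \ \ll \ \iota^{2^{j-1}}/l.
$$
On the other hand, $l/e_p \le w \ll l/e_p<l/\iota$. For $q<j \le d$,
we conclude
$$
1 \ \le \ we_j \ \le \ we_j\Delta_1 \cdots \Delta_{j-1} \ \ll \ \iota^{2^{j-1}-1}.
$$
In~\eqref{eq:count}, we may therefore include the factors $we_j$ for
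all $q<j \le d$, and the one for $j=d$ absorbs
$\Delta_1 \cdots \Delta_{d-1}$. For $j<q$ with $j \ne p$, we use
$wb_j \ll \iota^{2^{j-1}}$. The resulting exponent is at most
$$
(2^{q-1}-2)+\sum_{j=q+1}^d(2^{j-1}-1)
\ = \
2^d-d-2-(2^{q-1}-q)
\ \le \
2^d-d-2.
$$

\smallskip
\noindent
\emph{Case 2: $q \ge d \ge 4$.}
If $d$ were in $J$, then the steps $d$ and $d+1$ would both reveal
variables of the long wild block. This contradicts $q \ge d$. For
$p \le d-1$, it follows that $J$ is a proper subset of
$\{1,\ldots,d-1\}$. For $p=d$ this holds too, since the discarded
variable is then revealed before step $d$. As before,
\eqref{eq:crude} gives $E \le 3 \cdot 2^{d-2}-2 \le 2^d-d-2$.

\smallskip
\noindent
\emph{Case 3: $q \ge d=3$.}
The equation of $X$ is $xy+z^l+u^{l_u}v^{l_v}$, where we assume
$a_x \le a_y$ and $a_u \le a_v$. Set $g := \gcd(a_u,a_v)$. We claim
that each weight system belongs to $\lesssim g+G_2$ families.

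As $F_4 \ll 1$, it suffices by Lemma~\ref{lem:subgroups} to sum $F_2$
over all pairs $(l_u,l_v)$. We have $\kappa=\omega_z+\omega_u+\omega_v$.
So $\Gamma/\bangle{\kappa,\omega_x}$ is generated by
$\omega_u,\omega_v$, and these satisfy
$$
(l_u+l)\omega_u+(l_v+l)\omega_v \ = \ 0.
$$
Set $\delta := \gcd(l_u+l,l_v+l)$. Factoring $\Gamma$ by $\kappa$ and
one suitable further element leaves a group of order dividing
$a_x\delta$. So $F_2$ divides $a_x\delta$. By
Proposition~\ref{prop:fitting}, it also divides $CG_2$. With
$e := \gcd(\delta,CG_2)$, we obtain $F_2 \le \min(a_xe,CG_2)$.

The solutions of $l_u/a_u+l_v/a_v=w$ form a progression with difference
$(a_u/g,-a_v/g)$, whose parameter ranges over an interval of length
$wg \le 2g/a_x$. As $a_u/g$ and $a_v/g$ are coprime, the condition
$e \mid \delta$ confines the parameter to one residue class modulo $e$.
The claim follows:
$$
\sum_{(l_u,l_v)} F_2
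\ \le \
\sum_{e \mid CG_2}\Bigl(\frac{2g}{a_xe}+1\Bigr)\min(a_xe,CG_2)
\ \lesssim \
g+G_2.
$$

By Proposition~\ref{prop:sum}, the sum of $G_2$ over all weight systems
is $\lesssim \max \Delta_1\Delta_2 \ll \iota^3$. It remains to sum
$g$. Write $e_1=\iota+n$, so that $1 \le n \le 3\iota$, and set
$$
R \ := \ \frac{1}{\iota}-\frac{1}{e_1} \ \ge \ \frac{n}{4\iota^2}.
$$
Suppose $p>1$. Then $e_1=a_u$ and $g \le 4\iota$. There are
$\ll \iota^2/n$ choices for $e_2 \le 3/R$. With $R' := R-1/e_2$, we
have $(R'e_3-1)(R'e_4-1)=1$. So the divisor bound leaves $\lesssim 1$
choices for $e_3$, $e_4$ and the divisor $l$ of $e_p$. Hence
$\sum g \lesssim \iota\sum_n \iota^2/n \lesssim \iota^3$.

Suppose $p=1$. Then $l$ divides $e_1$, and $q \ge 3$ forces $e_2=a_u$.
Lemma~\ref{lem:three} applies to $R=1/a_u+1/a_v+1/(la_y)$ and gives
$\sum g \lesssim \sum_n (\iota^2/n)^{3/2} \ll \iota^3$.
\end{proof}

Propositions~\ref{prop:nonspecial} and~\ref{prop:special} prove the
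upper bound of Theorem~\ref{thm:main}. Together with the lower bound,
they show that almost all families are special for $d \ge 5$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:neighbours}~(i)]
We use Remark~\ref{rem:toric} and number the variables in the order of
the steps. Set $N_k := \lcm(\iota,b_1,\ldots,b_k)$ and
$D_k := \Pi_k/N_k$. Then $D_k$ divides $\Pi_k$ and $\Delta_k$, hence
$G_k$. The abelian group with generators
$\kappa,\omega_1,\ldots,\omega_{d-1}$ and relations
$b_j\omega_j=\iota\kappa$ has rank one and torsion of order $D_{d-1}$.
It surjects onto $\Gamma/\ZZ\omega_d$. Consequently,
$$
F_2 \ \le \ D_{d-1} \ = \ D_{d-2}\gcd(b_{d-1},N_{d-2})
\ \le \ G_{d-2}\gcd(b_{d-1},N_{d-2}).
$$
Proposition~\ref{prop:fitting} gives
$F_4F_6 \cdots \ll G_1 \cdots G_{d-3}$. Fix $b_1,\ldots,b_{d-2}$.
By the divisor bound, the sum of $\gcd(b_{d-1},N_{d-2})$ over all
$b_{d-1} \ll \Pi_{d-2}/\Delta_{d-2}$ is
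$\lesssim \Pi_{d-2}/\Delta_{d-2}$. By Proposition~\ref{prop:sum} and
$G_d=\Delta_d$, the last two steps have $\lesssim 1$ outcomes. Applying
Lemma~\ref{lem:subgroups}, and then Proposition~\ref{prop:sum}~(ii) to
the first $d-2$ steps, we see that the number of fake weighted
projective spaces is
\[
\lesssim \
\sum_{b_1,\ldots,b_{d-2}} G_1 \cdots G_{d-2}\frac{\Pi_{d-2}}{\Delta_{d-2}}
\ \lesssim \
\max\Theta_{d-2}
\ \ll \
\iota^{2^{d-2}}.
\qedhere
\]
\end{proof}

\section{Classifying Fano varieties of complexity one}
\label{sec:alg}

The proof of the upper bound enumerates the objects it counts. Writing
this out gives the algorithm announced in Theorem~\ref{thm:main}.

\begin{algorithm}
\label{alg:class}
\emph{Input:} A positive integer $\iota_0$.
\emph{Algorithm:} Set $\iota := 6\iota_0$. For every shape and every
pattern, do the following.
\begin{itemize}
\item
Generate candidate weight systems step by step, in the notation of the
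proof of Proposition~\ref{prop:sum}:
\begin{itemize}
\item[$\bullet$]
in the $k$-th proper step, let $\Delta_k$ run through the range given
by Lemma~\ref{lem:steps}~(v) if $k<s$ or the pattern is exceptional,
and through the divisors of $q_0\Delta+q_1B$ otherwise; then let $b$
run through the divisors of $\Delta_k+B$;
\item[$\bullet$]
in a closing step, let $b$ run through the divisors of $B$;
\item[$\bullet$]
in a double step, split $b$ into two factors in all ways.
\end{itemize}
Keep the candidates that solve the equations and obey the rules of
Construction~\ref{constr:steps}.
\item
For each of them, list the exponents of the long wild blocks. For
special threefolds, run along the progression from the proof of
Proposition~\ref{prop:special}. Otherwise, try all exponents at most
$wb_j$ for $j \in J$ and solve for the rest.
\item
For each choice, list the finite subgroups of $\Gamma$ and form the
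quotients $K$.
\item
Keep the data that come from a defining matrix and have Gorenstein
index $\iota_0$ according to Proposition~\ref{prop:basics}. Record
each by its exponents and the Hermite normal form of its row lattice,
minimized over all renumberings.
\end{itemize}
\emph{Output:} The sorted records, without repetitions. They represent
each of the $\nu(d,\iota_0)$ families exactly once. The expected
running time is $\lesssim \iota^{2^d-d-2}$.
\end{algorithm}

\begin{proof}
Every record defines a log terminal Fano variety by
Proposition~\ref{prop:basics}, and no family is missed by
Section~\ref{sec:units}. A moderate integer can be factored in expected
time $\lesssim 1$; see~\cite{Di}. So the first item takes time
$\lesssim \iota^{2^{d-1}-1}$. The estimates of Sections~\ref{sec:units}
and~\ref{sec:count} use only the equations, the integrality in
Lemma~\ref{lem:steps}~(iv) and the relations of $\Gamma$. Thus, they
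hold for all candidates kept, whether or not these come from a variety.
Hence $\lesssim \iota^{2^d-d-2}$ exponent vectors and subgroups are
visited in total. The subgroups are listed through the normal forms for
their generators given in~\cite{Bk}. Each remaining operation is linear
algebra with $\ll 1$ integers of $\ll \log\iota$ digits.
\end{proof}

\end{document}
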